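\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\be}{\boldsymbol{e}}
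\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\Hs}{\boldsymbol{H}_\sigma}
\newcommand{\Vs}{\boldsymbol{V}_\sigma}
\newcommand{\Vd}{\boldsymbol{V}_\sigma^*}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title[A short proof for a stochastic Allen--Cahn--Navier--Stokes system]
{A short existence proof for a stochastic\\ Allen--Cahn--Navier--Stokes system with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35R60, 60H15, 76T06}
\keywords{Allen--Cahn--Navier--Stokes system; logarithmic potential; Galerkin approximation;
martingale solutions; pathwise uniqueness.}

\begin{abstract}
Di Primio, Grasselli and Scarpa proved that the Allen--Cahn--Navier--Stokes system with a singular
potential and multiplicative noise in both equations has martingale solutions in two and three
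dimensions. We give a short proof of their theorem under the same assumptions. We cut off the second
derivative of the potential and tie the Galerkin dimension to the cut-off. One application of the
finite-dimensional It\^o formula then gives all the estimates, and one passage to the limit, performed
on Fourier coefficients, gives the solution and its energy inequality. The pressure comes from the
deterministic De Rham theorem. In two dimensions, the same sequence converges to the unique
probabilistically-strong solution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a diffuse interface model of two incompressible fluids, the state of the mixture consists of a
velocity $\bu$ and an order parameter $\varphi\in[-1,1]$, whose extreme values are the pure phases.
The free energy density suggested by thermodynamics is, up to an additive constant, the
Flory--Huggins potential
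\[
F(x)=\frac\theta2\big[(1+x)\log(1+x)+(1-x)\log(1-x)\big]-\frac{\theta_0}2x^2,\qquad 0<\theta<\theta_0 .
\]
Let $\OO\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain, let $T>0$, and set
$Q:=(0,T)\times\OO$. With Allen--Cahn dynamics for $\varphi$ and a random force in each equation, the
model reads
\begin{align}
\dd\bu+\big[-\Delta\bu+(\bu\cdot\nabla)\bu+\nabla\pi-\mu\nabla\varphi\big]\dd t
 =G_1(\bu)\,\dd W_1,\quad \dv\bu&=0 &&\text{in }Q,\label{eq:sys1}\\
\dd\varphi+\big[\bu\cdot\nabla\varphi+\mu\big]\dd t=G_2(\varphi)\,\dd W_2,\quad
 \mu+\Delta\varphi-F'(\varphi)&=0 &&\text{in }Q,\label{eq:sys2}\\
\bu=0,\quad \partial_{\bn}\varphi&=0 &&\text{on }(0,T)\times\partial\OO,\label{eq:sys3}
\end{align}
with a random initial datum $(\bu_0,\varphi_0)$.

Feireisl and Petcu \cite{FP} studied a system of this kind with a smooth potential. For singular
potentials, Scarpa \cite{Sca} and Bertacco \cite{Ber} treated the Cahn--Hilliard and the Allen--Cahn
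equation with a noise that degenerates at $\pm1$ and so compensates the growth of $F''$. Using this
compensation, Di Primio, Grasselli and Scarpa \cite{DGS} constructed martingale solutions to
\eqref{eq:sys1}--\eqref{eq:sys3}, and a unique probabilistically-strong solution when $d=2$. Their
result underlies the study of invariant measures in \cite{DSZ}. For related models see
\cite{BN,CD,DGS2}.

The proof in \cite{DGS} has two levels. The potential and the noise are regularized by means of the
Yosida approximation, and the regularized problem is solved by a Galerkin scheme. Each level has its
own estimates, its own compactness argument in fractional Sobolev spaces, and its own identification of
the stochastic integrals through quadratic variations. The Galerkin limit and the regularization limit
are also taken in succession in the recent work \cite{CD} on a variable-density model.

We show that one level is enough. The obstacle is that a Galerkin projection $\Pi_n$ does not respect
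pointwise information. The projected noise no longer vanishes at the pure phases, the energy controls
only the projection of $F'(\varphi)$, and $\Pi_n\varphi_0$ may leave $[-1,1]$. However, each of the
three resulting errors is at most a bound on the derivatives of the regularized potential times the
projection error of an $H^1$ function, and the gradient of that function is controlled by the energy. A
large enough Galerkin space therefore makes all three errors $O(1/n)$. This is Lemma~\ref{lem:proj}, on
which the proof rests.

The remaining steps can then be kept elementary. The noise is not regularized, and Fatou's lemma
replaces the theory of maximal monotone operators. Tightness is needed only for real-valued processes,
so no compact embedding theorem for vector-valued functions is used. The stochastic integrals are
identified by the It\^o isometry, and the pressure needs no stochastic version of the De Rham theorem.

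Several ingredients are borrowed. The energy and the compensation between $F''$ and the noise are those
of \cite{DGS}. Modifying $F''$ near $\pm1$ is a classical device, see \cite{EG}. Bauzet, Sultan, Vallet
and Zimmermann \cite{BSVZ} remove a regularization and a discretization simultaneously in a
finite-volume scheme for a constrained stochastic Allen--Cahn equation, where the Yosida parameter is
tied to the time step. Compactness through Fourier coefficients goes back to Hopf \cite{Hopf}. Our
treatment of stochastic integrals is a variant of Bensoussan's time regularization \cite{Ben}, see also
\cite[Lemma 2.1]{DGT}, and integrating in time before recovering the pressure is standard
\cite[Chapter III]{Tem}. The uniqueness proof uses the norms of \cite{DGS} and the exponential weight
of \cite{Sch}.

Section~\ref{sec:main} gives the setting and the statements. It also explains why the energy inequality
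printed in \cite{DGS} must be read with a correction (Remark~\ref{rem:printed}). Section~\ref{sec:proof1}
proves the existence theorem, and Section~\ref{sec:proof2} treats the two-dimensional case.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Functional setting and notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\OO)$, for scalar,
vector and matrix fields alike. Set
\[
H:=L^2(\OO),\qquad V_1:=H^1(\OO),\qquad V_2:=\{\psi\in H^2(\OO):\partial_{\bn}\psi=0\text{ on }\partial\OO\}.
\]
The closures of the smooth, compactly supported, solenoidal fields in $L^2$ and in $H^1$ are $\Hs$ and
$\Vs$, the latter with norm $\|\nabla\bv\|$. The Stokes operator is $\bA:\Vs\to\Vd$, and $\bH^{-1}$ is
the dual of $H^1_0(\OO)^d$. Let $(e_j)$ and $(\be_j)$ be orthonormal bases of $H$ and $\Hs$ made of
eigenfunctions of the Neumann Laplacian and of $\bA$. These functions are bounded, and they form
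orthogonal bases of $V_1$ and $\Vs$. Recall that $\|\psi\|_{V_2}\le C(\|\Delta\psi\|+\|\psi\|)$ on $V_2$.

A \emph{stochastic basis} is a filtered probability space satisfying the usual conditions, together
with independent cylindrical Wiener processes $W_1,W_2$ on separable Hilbert spaces $U_1,U_2$, such that
$(W_1,W_2)$ is a Wiener process for the filtration. We fix one basis
$(\Omega,\cF,(\cF_t),\PP,W_1,W_2)$ and orthonormal bases $(u^i_k)_k$ of $U_i$. Together these identify
$U_1\times U_2$ with $\ell^2$, and $(W_1,W_2)$ with a sequence $w=(w_k)$ of independent real Brownian
motions. Expectation is denoted by $\E$ on every probability space, and $\cL^2$ denotes the
Hilbert--Schmidt operators. The subscripts in $L^p_\cP$ and $L^p_w$ indicate progressive and weak*
measurability. For a random distribution in time, the former means that its restriction to $(0,t)$ is
$\cF_t$-measurable for every $t$.

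Besides textbook stochastic calculus \cite{DZ} and the theorems of Prokhorov and Skorokhod on Polish
spaces \cite{Kal}, we use three classical results.
\begin{enumerate}
\item[(K)] \emph{Kolmogorov's criterion} \cite{Kal}. Real continuous processes $Y_n$ with $Y_n(0)=0$ and
$\E|Y_n(t)-Y_n(s)|^p\le C|t-s|^{1+\delta}$, for some $C,p,\delta>0$ independent of $n$, are tight in
$C^0([0,T])$.
\item[(DR)] \emph{The De Rham--Ne\v cas theorem} \cite[Chapter I, \S1]{Tem}. If $\bff\in\bH^{-1}$
vanishes on $\Vs$, there is a unique $q\in H$ with zero mean such that
$\langle\bff,\bv\rangle=(q,\dv\bv)$ for all $\bv\in H^1_0(\OO)^d$. The map $\bff\mapsto q$ is linear and
bounded.
\item[(GK)] \emph{The Gy\"ongy--Krylov lemma} \cite[Lemma 1.1]{GK}, needed only in
Section~\ref{sec:proof2}. Random variables $X_n$ in a Polish space converge in probability if, for any
two subsequences, the laws of $(X_{n_k},X_{m_k})$ have a weak limit point carried by the diagonal.
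\end{enumerate}

\subsection{Structural assumptions}
The hypotheses are those of \cite{DGS}.
\begin{enumerate}
\item[\textbf{(A1)}] $F\in C^0([-1,1])\cap C^2(-1,1)$ is nonnegative, $F'(0)=0$, $F'(x)\to\pm\infty$ as
$x\to\pm1$, and $F''\ge-c_F$ for some $c_F>0$.
\item[\textbf{(A2)}] $G_1:\Hs\to\cL^2(U_1,\Hs)$ satisfies
$\|G_1(\bv)\|_{\cL^2(U_1,\Hs)}\le C_{G_1}(1+\|\bv\|)$ with $C_{G_1}>0$. It is Lipschitz continuous from $Y$
to $\cL^2(U_1,Y)$, where $Y=\Hs$ or $Y=\Vd$.
\item[\textbf{(A3)}] $G_2(\psi)u^2_k=g_k(\psi)$, where $g_k\in W^{1,\infty}(-1,1)$, $g_k(\pm1)=0$, and
\[
L_2^2:=\sum_k\Big(\|g_k\|_{W^{1,\infty}(-1,1)}^2+\|F''g_k^2\|_{L^\infty(-1,1)}\Big)<\infty .
\]
\end{enumerate}
We extend each $g_k$ by zero to $\R$. Then $G_2:H\to\cL^2(U_2,H)$ is Lipschitz continuous, and
\begin{equation}\label{eq:g}
\sum_k\|g_k(\psi)\|^2\le L_2^2|\OO|,\qquad \sum_k\|\nabla g_k(\psi)\|^2\le L_2^2\|\nabla\psi\|^2,
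\qquad\psi\in V_1.
\end{equation}
For the initial datum we fix $p>2$ and assume
\begin{equation}\label{eq:data}
(\bu_0,\varphi_0)\in L^p(\Omega,\cF_0;\Hs\times V_1),\qquad |\varphi_0|\le1\ \text{ a.e. in }\Omega\times\OO.
\end{equation}
Since $F$ is bounded on its domain $[-1,1]$, the second condition is the same as the requirement
$F(\varphi_0)\in L^{p/2}(\Omega;L^1(\OO))$ of \cite{DGS}.

\subsection{Main results}
\begin{defin}\label{def:sol}
A \emph{solution} on a stochastic basis is a pair of adapted processes $(\bu,\varphi)$ such that $\bu$ is
weakly continuous in $\Hs$, $|\varphi|<1$ a.e.\ in $\Omega\times Q$,
\begin{align*}
\bu&\in L^p_w(\Omega;L^\infty(0,T;\Hs))\cap L^p_\cP(\Omega;L^2(0,T;\Vs)),\\
\varphi&\in L^p_\cP(\Omega;C^0([0,T];H))\cap L^p_w(\Omega;L^\infty(0,T;V_1))\cap L^p_\cP(\Omega;L^2(0,T;V_2)),\\
\mu&:=-\Delta\varphi+F'(\varphi)\in L^p_\cP(\Omega;L^2(0,T;H)),
\end{align*}
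and, almost surely, for all $t\in[0,T]$, $\bv\in\Vs$ and $\psi\in V_1$,
\begin{align}
(\bu(t)-\bu(0),\bv)+\int_0^t\!\!\int_\OO\Big[\nabla\bu:\nabla\bv+\big((\bu\cdot\nabla)\bu-\mu\nabla\varphi\big)\cdot\bv\Big]
 &=\Big(\int_0^tG_1(\bu)\,\dd W_1,\bv\Big),\label{eq:weak1}\\
(\varphi(t)-\varphi(0),\psi)+\int_0^t\!\!\int_\OO(\bu\cdot\nabla\varphi+\mu)\psi
 &=\Big(\int_0^tG_2(\varphi)\,\dd W_2,\psi\Big).\label{eq:weak2}
\end{align}
A \emph{martingale solution} is a solution on some basis whose initial value has the law of
$(\bu_0,\varphi_0)$ on $\Hs\times V_1$. A \emph{probabilistically-strong solution} is a solution on the
given basis with initial value $(\bu_0,\varphi_0)$.
\end{defin}

The energy is $\En(\bu,\varphi):=\frac12\|\bu\|^2+\frac12\|\nabla\varphi\|^2+\int_\OO F(\varphi)$. The
following two statements are Theorems 2.7 and 2.9 of \cite{DGS}.

\begin{thm}\label{th:mart}
Let $d\in\{2,3\}$ and $p>2$, and assume \textbf{(A1)}--\textbf{(A3)} and \eqref{eq:data}. Then
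\eqref{eq:sys1}--\eqref{eq:sys3} has a martingale solution such that, for every $t\in[0,T]$,
\begin{multline}\label{eq:energy}
\E\,\En(\bu(t),\varphi(t))+\E\int_0^t\big(\|\nabla\bu\|^2+\|\mu\|^2\big)\dd s\\
\le\E\,\En(\bu_0,\varphi_0)+\Big(C_{G_1}^2+\frac{L_2^2}2|\OO|\Big)t
+\E\int_0^t\Big(C_{G_1}^2\|\bu\|^2+\frac{L_2^2}2\|\nabla\varphi\|^2\Big)\dd s .
\end{multline}
On the same basis there is a pressure $\pi\in L^{p/2}_\cP(\Omega;W^{-1,\infty}(0,T;H))$ such that, almost
surely, for all $\bv\in C_0^\infty(Q)^d$,
\begin{equation}\label{eq:press}
\Big\langle\partial_t\Big(\bu-\int_0^\cdot G_1(\bu)\,\dd W_1\Big),\bv\Big\rangle
+\int_Q\Big[\nabla\bu:\nabla\bv+\big((\bu\cdot\nabla)\bu-\mu\nabla\varphi\big)\cdot\bv\Big]
=\langle\pi,\dv\bv\rangle .
\end{equation}
It satisfies
\begin{multline}\label{eq:pressest}
\|\pi\|_{L^{p/2}(\Omega;W^{-1,\infty}(0,T;H))}\le C\Big(1+\|\bu\|_{L^{p/2}(\Omega;L^\infty(0,T;\Hs))}
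+\|\bu\|_{L^{p/2}(\Omega;L^2(0,T;\Vs))}\\
+\|\bu\|^2_{L^p(\Omega;L^2(0,T;\Vs))}+\|\varphi\|^2_{L^p(\Omega;L^2(0,T;V_2))}
+\|F'(\varphi)\|^2_{L^p(\Omega;L^2(0,T;H))}\Big).
\end{multline}
\end{thm}

\begin{thm}\label{th:strong}
Assume in addition that $d=2$ and $Y=\Vd$. Then there is a unique probabilistically-strong solution. It
satisfies \eqref{eq:energy} and has a pressure satisfying \eqref{eq:press} and \eqref{eq:pressest}.
\end{thm}

\begin{remark}\label{rem:printed}
Inequality \eqref{eq:energy} is the one derived in \cite[Subsection 3.7]{DGS}, with the same constants.
Its right-hand side is nondecreasing in $t$, so the whole left-hand side may be replaced by its supremum
over $[0,t]$. The printed statement of \cite[Theorem 2.7]{DGS} instead takes a separate supremum of each
of the three terms of the expected energy and adds the full dissipation. That form follows from
\eqref{eq:energy} with a factor $4$ on the right, but it is false with the factor $1$.

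To see this, take $G_1=0$, $g_k=0$, $\varphi_0=0$, a deterministic $\bu_0$ with $\|\bu_0\|>1$, and
$C_{G_1}^2=\beta_1/2$, where $\beta_1$ is the first eigenvalue of $\bA$. Each supremum is at least the
value at time $0$, so the printed form gives
$\E\int_0^t\|\nabla\bu\|^2\le\frac{\beta_1}2\big(t+\E\int_0^t\|\bu\|^2\big)$. By the Poincar\'e inequality,
$\frac1t\E\int_0^t\|\bu\|^2\le1$. As $t\to0$, weak continuity and Fatou's lemma give $\|\bu_0\|\le1$, a
contradiction.

The pressure identity in \cite{DGS} also displays a term $(\bu_0,\bv)$. It is to be read as
$(\bu_0,\bv(0))$, which is zero for the test functions in \eqref{eq:press}.
\end{remark}

\section{Proof of Theorem \ref{th:mart}}\label{sec:proof1}

Constants denoted by $C$ never depend on $n$.

\subsection{Regularization of the singular potential}
For $n\ge1$ choose $r_n\in(1-\frac1n,1)$ with $\pm F'(\pm r_n)\ge n+c_F$. Choose a continuous function
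$\chi_n:\R\to[0,1]$ with compact support in $(-1,1)$ that equals $1$ on $[-r_n,r_n]$. Define
$F_n\in C^2(\R)$ by
\[
F_n'':=\chi_nF'',\qquad F_n'(0):=0,\qquad F_n(0):=F(0).
\]
The number $K_n:=1+\sup|F_n'|+\sup|F_n''|$ is finite, and
\begin{equation}\label{eq:Fn1}
F_n=F\ \text{ on }[-r_n,r_n],\qquad F_n''\ge-c_F\quad\text{and}\quad\sum_k|F_n''|\,g_k^2\le L_2^2\ \text{ on }\R .
\end{equation}
Since $F_n''\ge-c_F$ and $F_n''=0$ outside $(-1,1)$, the choice of $r_n$ gives
\begin{equation}\label{eq:Fn2}
F_n'(x)\operatorname{sign}x\ge n\qquad\text{for }|x|\ge r_n .
\end{equation}
Let $T_n$ be the projection of $\R$ onto $[-r_n,r_n]$. Then
\begin{equation}\label{eq:Fn3}
F_n(x)\ge F(T_nx)+(|x|-1)^+\ \text{ for }x\in\R,\qquad F_n(x)\le F(x)+\frac{c_F}n\ \text{ for }|x|\le1 .
\end{equation}
The first bound follows by integrating \eqref{eq:Fn2}. The second follows by integrating
$(F-F_n)''=(1-\chi_n)F''\ge-c_F$ twice, starting from $\pm r_n$.

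\subsection{Faedo--Galerkin approximation}
Let $Z_n$ and $\bZ_n$ be spanned by the $e_j$ and the $\be_j$ whose eigenvalues are at most $(nK_n)^2$, and
let $\Pi_n$ and $P_n$ be the $L^2$-orthogonal projections onto them. By Parseval's identity,
\begin{equation}\label{eq:gap}
K_n\|\psi-\Pi_n\psi\|\le\frac1n\|\nabla\psi\|,\qquad\|\nabla\Pi_n\psi\|\le\|\nabla\psi\|,\qquad\psi\in V_1 .
\end{equation}

\begin{lem}\label{lem:proj}
For every $\psi\in V_1$,
\begin{align}
\sum_k\int_\OO F_n''(\psi)\,|\Pi_ng_k(\psi)|^2&\le L_2^2|\OO|+\frac Cn\|\nabla\psi\|,\label{eq:pa}\\
\|F_n'(\psi)-\Pi_nF_n'(\psi)\|&\le\frac1n\|\nabla\psi\|,\label{eq:pb}\\
\int_\OO F_n(\Pi_n\psi)&\le\int_\OO F(\psi)+\frac Cn\big(1+\|\nabla\psi\|\big)\qquad\text{if }|\psi|\le1.\label{eq:pc}
\end{align}
\end{lem}

\begin{proof}
Without $\Pi_n$, the sum in \eqref{eq:pa} is at most $L_2^2|\OO|$ by \eqref{eq:Fn1}. By \eqref{eq:gap} and
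\eqref{eq:g}, inserting $\Pi_n$ changes it by at most
\[
\sum_kK_n\|g_k(\psi)-\Pi_ng_k(\psi)\|\,\|g_k(\psi)+\Pi_ng_k(\psi)\|
\le\frac2n\sum_k\|\nabla g_k(\psi)\|\,\|g_k(\psi)\|\le\frac Cn\|\nabla\psi\| .
\]
For \eqref{eq:pb}, apply \eqref{eq:gap} to $F_n'(\psi)$ and use $|\nabla F_n'(\psi)|\le K_n|\nabla\psi|$. For
\eqref{eq:pc}, combine $F_n(\Pi_n\psi)\le F_n(\psi)+K_n|\psi-\Pi_n\psi|$ with \eqref{eq:gap} and
\eqref{eq:Fn3}.
\end{proof}

Given $(\bu,\varphi,\mu)$ and a pair of test functions $\xi=(\bv,\psi)\in\Vs\times V_1$, put
\begin{align*}
x^\xi&:=(\bu,\bv)+(\varphi,\psi),\qquad h^\xi:=\big(G_1(\bu)^*\bv,\,G_2(\varphi)^*\psi\big)\in U_1\times U_2=\ell^2,\\
b^\xi&:=\int_\OO\Big[\nabla\bu:\nabla\bv+\big((\bu\cdot\nabla)\bu-\mu\nabla\varphi\big)\cdot\bv
+(\bu\cdot\nabla\varphi+\mu)\psi\Big].
\end{align*}
With this notation, \eqref{eq:weak1}--\eqref{eq:weak2} read
\begin{equation}\label{eq:scalar}
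M^\xi(t):=x^\xi(t)-x^\xi(0)+\int_0^tb^\xi\,\dd s=\int_0^th^\xi\cdot\dd w .
\end{equation}
For either choice of $Y$ in \textbf{(A2)}, the map $(\bu,\varphi)\mapsto h^\xi$ is Lipschitz continuous from
$\Hs\times H$ to $\ell^2$, and $|h^\xi|\le C_\xi(1+\|\bu\|)$.

The $n$-th approximation is the process $(\bu_n,\varphi_n)$ with values in $\bZ_n\times Z_n$ that starts from
$(P_n\bu_0,\Pi_n\varphi_0)$ and satisfies \eqref{eq:scalar} for all $\xi\in\bZ_n\times Z_n$, with
\[
\mu_n:=-\Delta\varphi_n+\Pi_nF_n'(\varphi_n)
\]
in place of $\mu$. The corresponding quantities are written $x_n^\xi,b_n^\xi,h_n^\xi,M_n^\xi$. This is a
finite-dimensional stochastic differential equation with locally Lipschitz coefficients, so it has a unique
solution up to an explosion time.

\subsection{Uniform estimates}
Define
\[
\En_n:=\frac12\|\bu_n\|^2+\frac12\|\nabla\varphi_n\|^2+\int_\OO F_n(\varphi_n),\qquad
\Di_n:=\|\nabla\bu_n\|^2+\|\mu_n\|^2,
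\]
and $R_n(t):=1+\sup_{s\le t}\En_n(s)+\int_0^t\Di_n\,\dd s$. By \eqref{eq:Fn3}, the energy $\En_n$ is a
nonnegative coercive function on $\bZ_n\times Z_n$. It is of class $C^2$, and its gradient for the $L^2$ scalar
product is $(\bu_n,\mu_n)$. For $\xi=(\bu_n,\mu_n)$ the convective term of the fluid vanishes and the two
coupling terms cancel, so that $b_n^\xi=\Di_n$. Hence It\^o's formula gives
\begin{equation}\label{eq:ito}
\En_n(t)+\int_0^t\Di_n\,\dd s=\En_n(0)+\int_0^tI_n\,\dd s+N_n(t),
\end{equation}
where $\dd N_n=(\bu_n,G_1(\bu_n)\,\dd W_1)+(\mu_n,G_2(\varphi_n)\,\dd W_2)$, $N_n(0)=0$, and
\[
2I_n=\|P_nG_1(\bu_n)\|_{\cL^2(U_1,\Hs)}^2+\sum_k\|\nabla\Pi_ng_k(\varphi_n)\|^2
+\sum_k\int_\OO F_n''(\varphi_n)|\Pi_ng_k(\varphi_n)|^2 .
\]
From \textbf{(A2)}, \eqref{eq:g}, \eqref{eq:gap}, \eqref{eq:pa} and \eqref{eq:pc} we obtain
\begin{align}
I_n&\le C_{G_1}^2\big(1+\|\bu_n\|^2\big)+\frac{L_2^2}2\big(|\OO|+\|\nabla\varphi_n\|^2\big)
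+\frac Cn\|\nabla\varphi_n\|,\label{eq:In}\\
\En_n(0)&\le\En(\bu_0,\varphi_0)+\frac Cn\big(1+\|\nabla\varphi_0\|\big).\label{eq:E0}
\end{align}

\begin{lem}\label{lem:est}
The approximations exist on $[0,T]$, and $N_n$ is a martingale. The random variables $R_n:=R_n(T)$ satisfy
$\sup_n\E R_n^{p/2}<\infty$, and
\begin{equation}\label{eq:bound}
\sup_{[0,T]}\big(\|\bu_n\|^2+\|\nabla\varphi_n\|^2\big)
+\int_0^T\big(\Di_n+\|\Delta\varphi_n\|^2+\|F_n'(\varphi_n)\|^2\big)\dd s\le CR_n .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:In} we have $I_n(t)\le CR_n(t)$. By \textbf{(A2)} and \eqref{eq:g},
\[
\langle N_n\rangle_t\le C\int_0^t\big(R_n(s)^2+\Di_n(s)\big)\dd s\le CR_n(t)\Big(1+\int_0^tR_n(s)\,\dd s\Big).
\]
For $L>0$ let $\tau:=\inf\{t:R_n(t)\ge L\}\wedge T$, which precedes the explosion time by coercivity. The
function $\rho(t):=\E R_n(t\wedge\tau)^{p/2}$ is bounded, because $R_n(t\wedge\tau)\le\max\{L,R_n(0)\}$. The
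Burkholder--Davis--Gundy and Young inequalities give, for every $\delta>0$,
\[
\E\sup_{s\le t\wedge\tau}|N_n(s)|^{p/2}\le\delta\rho(t)+C_\delta\Big(1+\int_0^t\rho\,\dd s\Big).
\]
For small $\delta$, \eqref{eq:ito} and \eqref{eq:E0} then yield $\rho(t)\le C+C\int_0^t\rho\,\dd s$. By
Gronwall's lemma, $\rho(T)\le C$ uniformly in $n$ and $L$. Letting $L\to\infty$ excludes explosion and proves the
moment bound. As $\E\langle N_n\rangle_T^{1/2}\le C\,\E R_n<\infty$, the process $N_n$ is a martingale.

Finally, $\Delta\varphi_n\in Z_n$, so an integration by parts gives
\[
\|\mu_n\|^2=\|\Delta\varphi_n\|^2+\|\Pi_nF_n'(\varphi_n)\|^2+2\int_\OO F_n''(\varphi_n)|\nabla\varphi_n|^2 .
\]
With \eqref{eq:Fn1} and \eqref{eq:pb}, this shows that
$\|\Delta\varphi_n\|^2+\|F_n'(\varphi_n)\|^2\le\|\mu_n\|^2+(2c_F+1)\|\nabla\varphi_n\|^2$, and
\eqref{eq:bound} follows.
\end{proof}

\subsection{Passage to the limit as $n\to\infty$}\label{ssec:limit}
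Let $\Xi$ be the countable set of the pairs $(\be_j,0)$ and $(0,e_j)$. We identify $(\bu_n,\varphi_n)$ with its
family of Fourier coefficients $X_n:=(x_n^\xi)_{\xi\in\Xi}$. Both $X_n$ and $w$ are random variables in the Polish
space $\X:=C^0([0,T])^{\mathbb N}$, endowed with the product topology.

\begin{lem}\label{lem:tight}
The laws of $(X_n,w,R_n)$ are tight in $\X\times\X\times\R$.
\end{lem}

\begin{proof}
In a countable product it suffices to treat each coordinate, and only the $x_n^\xi$ need an argument. Fix
$\xi\in\Xi$. For large $n$ we have $\xi\in\bZ_n\times Z_n$, so \eqref{eq:scalar} writes $x_n^\xi$ as a sum of three
terms. The initial value does not depend on $n$. Since $\xi$ is a bounded function,
\[
|b_n^\xi|\le C_\xi\big(1+\|\bu_n\|+\|\nabla\varphi_n\|\big)\Di_n^{1/2},\qquad\text{so that}\qquad
\|b_n^\xi\|_{L^2(0,T)}\le C_\xi R_n .
\]
The drift terms are therefore bounded in probability in $C^{1/2}([0,T])$, and tight by the Arzel\`a--Ascoli
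theorem. The stochastic integrals are tight by (K), since $p>2$ and the Burkholder--Davis--Gundy inequality gives
$\E|\int_s^th_n^\xi\cdot\dd w|^p\le C_\xi|t-s|^{p/2}\,\E R_n^{p/2}$.
\end{proof}

Take a weak limit point of the laws of $(X_n,w)$. Equip $\X\times\X$ with this measure, the coordinate process
$(\widehat X,\widehat w)$, and the usual augmentation of its natural filtration. The increments of $w$ after time $t$
are independent of $(X_n,w)|_{[0,t]}$, and independence is preserved by convergence in law. Thus $\widehat w$ is a
sequence of independent Brownian motions for the natural filtration and, by continuity of paths, for its augmentation.
We have obtained a stochastic basis to which the next proposition applies.

\begin{prop}\label{prop:limit}
Consider a stochastic basis with Brownian motions $\widehat w$ and an adapted process $\widehat X$ with paths in $\X$.
Suppose that a subsequence of $(X_n,w)$ converges in law to $(\widehat X,\widehat w)$. Then $\widehat X$ is the family
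of Fourier coefficients of a martingale solution on that basis.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tight} and the Prokhorov and Skorokhod theorems, a further subsequence of $(X_n,w,R_n)$ has copies
$(X_n,w^n,R_n)$, on an auxiliary probability space, that converge almost surely to some $(X,w^\infty,R)$. The pair
$(X,w^\infty)$ has the law of $(\widehat X,\widehat w)$, and $\E R^{p/2}<\infty$ by Fatou's lemma. We keep the notation
$\bu_n,\varphi_n,\mu_n,\dots$ for the functions built from the copies. Until the last step we prove only properties of
the law of $(X,w^\infty)$, since every quantity involved is a Borel function of the coefficients and the Brownian paths.

\step{Convergence of the paths.}
Fix a sample point at which the copies converge. The right-hand side of \eqref{eq:bound} is then bounded in $n$. Let
$(\bu,\varphi)$ be the pair of Fourier series with coefficients $X$. By Parseval's identity and Fatou's lemma, it
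inherits the bounds that \eqref{eq:bound} gives on $\bu_n$, $\nabla\bu_n$, $\nabla\varphi_n$ and $\Delta\varphi_n$.
Hence the modes with eigenvalue larger than $\Lambda$ contribute $O(1/\Lambda)$, uniformly in $n$, to each of
\[
\int_0^T\|\bu_n-\bu\|^2\dd s,\qquad\sup_{[0,T]}\|\varphi_n-\varphi\|^2,\qquad\int_0^T\|\nabla(\varphi_n-\varphi)\|^2\dd s .
\]
The finitely many other modes converge uniformly in time. Therefore
\begin{equation}\label{eq:strong}
\bu_n\to\bu\ \text{ in }L^2(0,T;\Hs),\qquad\varphi_n\to\varphi\ \text{ in }C^0([0,T];H)\cap L^2(0,T;V_1).
\end{equation}
Boundedness and convergence of the coefficients also show that $\bu$ is weakly continuous in $\Hs$, and that
\begin{equation}\label{eq:weakconv}
(\nabla\bu_n,\Delta\varphi_n)\rightharpoonup(\nabla\bu,\Delta\varphi)\ \text{ in }L^2(Q),\qquad
(\bu_n(t),\varphi_n(t))\rightharpoonup(\bu(t),\varphi(t))\ \text{ in }\Hs\times V_1\ \text{ for all }t.
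\end{equation}

\step{The nonlinearities.}
We stay at the same sample point. Every subsequence has a further subsequence along which $\varphi_n\to\varphi$ a.e.\ in
$Q$. Where $|\varphi|<1$, we eventually have $F_n'(\varphi_n)=F'(\varphi_n)$, which tends to $F'(\varphi)$. Where
$|\varphi|\ge1$, we have $|F_n'(\varphi_n)|\to\infty$: for each $n$, either \eqref{eq:Fn2} applies or
$F_n'(\varphi_n)=F'(\varphi_n)$, and $F'$ blows up at $\pm1$. But $F_n'(\varphi_n)$ is bounded in $L^2(Q)$ by
\eqref{eq:bound}, so Fatou's lemma forces $|\varphi|<1$ a.e.\ in $Q$. A bounded sequence in $L^2(Q)$ that converges a.e.\
converges weakly. Using also \eqref{eq:pb}, we obtain for the whole sequence
\begin{equation}\label{eq:mu}
F_n'(\varphi_n)\rightharpoonup F'(\varphi),\qquad\mu_n\rightharpoonup\mu:=-\Delta\varphi+F'(\varphi)\qquad\text{in }L^2(Q).
\end{equation}
Thus the limit satisfies \eqref{eq:bound} with $F$ and $R$ in place of $F_n$ and $R_n$. Together with $|\varphi|\le1$,
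this gives all the integrability required in Definition~\ref{def:sol}.

Let $\xi\in\Xi$. Each nonlinear term of $b_n^\xi$ is the product of a bounded test function, a factor converging strongly
in $L^2(Q)$, and a factor converging at least weakly in $L^2(Q)$. Moreover, $h^\xi$ is a Lipschitz function of
$(\bu,\varphi)$. Hence, almost surely,
\begin{equation}\label{eq:Mh}
M_n^\xi(t)\to M^\xi(t)\ \text{ for all }t,\qquad h_n^\xi\to h^\xi\ \text{ in }L^2(0,T;\ell^2).
\end{equation}

\step{The stochastic integrals.}
Let $m\ge1$ and $t_i:=iT/m$. For $h\in L^2(0,T;\ell^2)$, let $S_mh$ be zero on $[0,t_1]$. On $(t_i,t_{i+1}]$, $1\le i<m$,
let it be the average over $(t_{i-1},t_i)$ of the projection of $h$ onto the first $m$ coordinates. The operators $S_m$ are
linear contractions, and $S_mh\to h$ for continuous $h$, hence for all $h$. If $h$ is progressively measurable, then $S_mh$
is an adapted step process. Its It\^o integral up to time $t$ is the finite sum
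\[
J_m(h,w):=\sum_{i=1}^{m-1}S_mh(t_{i+1})\cdot\big(w(t\wedge t_{i+1})-w(t\wedge t_i)\big),
\]
which is a continuous function on $L^2(0,T;\ell^2)\times\X$. Fix $\xi\in\Xi$ and $t$. For large $n$, the Galerkin equation
and the It\^o isometry give
\[
\E\big|M_n^\xi(t)-J_m(h_n^\xi,w^n)\big|^2\le\E\|h_n^\xi-S_mh_n^\xi\|_{L^2(0,T;\ell^2)}^2 ,
\]
first on the original space and then, by equality of laws, for the copies. We let $n\to\infty$ using \eqref{eq:Mh}. On the
left we apply Fatou's lemma. On the right we apply Vitali's theorem, as the integrand is at most $C_\xi R_n$ and $p/2>1$.
The result is
\begin{equation}\label{eq:iso}
\E\big|M^\xi(t)-J_m(h^\xi,w^\infty)\big|^2\le\E\|h^\xi-S_mh^\xi\|_{L^2(0,T;\ell^2)}^2 .
\end{equation}

\step{Identification of the limit solution.}
We now move to the given basis and build $(\bu,\varphi)$ from $\widehat X$. The regularity proved above holds there, and so
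does \eqref{eq:iso} with $\widehat w$ in place of $w^\infty$. The coefficients are continuous and adapted, so $\bu$,
$\varphi$, $\mu$ and $h^\xi$ are progressively measurable. By dominated convergence, $S_mh^\xi\to h^\xi$ in
$L^2(\Omega\times(0,T);\ell^2)$ as $m\to\infty$. Hence \eqref{eq:iso} and the It\^o isometry give
$M^\xi(t)=\int_0^th^\xi\cdot\dd\widehat w$ almost surely. Both sides are continuous in $t$, so \eqref{eq:scalar} holds almost
surely for all $t$ and all $\xi\in\Xi$. The embedding $H^1(\OO)\hookrightarrow L^6(\OO)$ yields
\begin{equation}\label{eq:L32}
\|(\bu\cdot\nabla)\bu\|_{L^{3/2}}+\|\mu\nabla\varphi\|_{L^{3/2}}+\|\bu\cdot\nabla\varphi\|_{L^{3/2}}
\le C\big(\|\nabla\bu\|^2+\|\mu\|^2+\|\varphi\|_{V_2}^2\big)\in L^1(0,T).
\end{equation}
Since $H^1(\OO)\hookrightarrow L^3(\OO)$, the identity \eqref{eq:scalar} extends by density to all $\xi\in\Vs\times V_1$.
Finally, $X_n(0)$ converges on the original space to the Fourier coefficients of $(\bu_0,\varphi_0)$. The coefficients generate
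the Borel $\sigma$-algebra of $\Hs\times V_1$, so the initial value has the required law.
\end{proof}

\subsection{The energy inequality}\label{ssec:energy}
Every solution given by Proposition~\ref{prop:limit} satisfies \eqref{eq:energy}. This is again a property of the law, so we
check it on the auxiliary space. Take expectations in \eqref{eq:ito}, insert \eqref{eq:In} and \eqref{eq:E0}, and pass to the
copies. We get \eqref{eq:energy} for the $n$-th approximation, with $\En_n(t)$ on the left and an additional term $C/n$ on the
right. The right-hand side converges by \eqref{eq:strong} and Vitali's theorem.

On the left, note that $|\varphi(t)|\le1$ for every $t$ by continuity in $H$. Hence $T_n\varphi_n(t)\to\varphi(t)$ in $H$, and
\eqref{eq:Fn3} and bounded convergence give
\[
\liminf_n\int_\OO F_n(\varphi_n(t))\ge\lim_n\int_\OO F(T_n\varphi_n(t))=\int_\OO F(\varphi(t)).
\]
The other terms are lower semicontinuous under \eqref{eq:weakconv} and \eqref{eq:mu}. Fatou's lemma now gives
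\eqref{eq:energy}.

\subsection{Recovery of the pressure}\label{ssec:pressure}
For any solution, define
\[
\bff(t):=\bu(t)-\bu(0)-\int_0^tG_1(\bu)\,\dd W_1
+\int_0^t\big[-\Delta\bu+(\bu\cdot\nabla)\bu-\mu\nabla\varphi\big]\dd s\in\bH^{-1}.
\]
This process is adapted. It is continuous in $\bH^{-1}$, by \eqref{eq:L32} and because $\bu$ is weakly continuous in $\Hs$,
which embeds compactly into $\bH^{-1}$. By \eqref{eq:weak1}, $\bff(t)$ vanishes on $\Vs$. Thus (DR) provides a continuous
adapted $H$-valued process $q$ with
\[
\langle\bff(t),\bv\rangle=(q(t),\dv\bv)\quad\text{for all }\bv\in H^1_0(\OO)^d,\qquad\|q(t)\|\le C\|\bff(t)\|_{\bH^{-1}} .
\]
Set $\pi:=\partial_tq$. Differentiating in the sense of distributions gives \eqref{eq:press}. The operator $\partial_t$ is
bounded from $C^0([0,t];H)$ to $W^{-1,\infty}(0,t;H)$ for every $t$, so $\pi$ has the required measurability. By
\eqref{eq:L32} and $\|\mu\|\le C\|\varphi\|_{V_2}+\|F'(\varphi)\|$,
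\begin{multline*}
\|\pi\|_{W^{-1,\infty}(0,T;H)}\le C\Big(\sup_{[0,T]}\|\bu\|+\sup_{[0,T]}\Big\|\int_0^\cdot G_1(\bu)\,\dd W_1\Big\|
+\|\bu\|_{L^2(0,T;\Vs)}\\
+\int_0^T\big(\|\nabla\bu\|^2+\|\varphi\|_{V_2}^2+\|F'(\varphi)\|^2\big)\dd s\Big).
\end{multline*}
Taking norms in $L^{p/2}(\Omega)$ and using the Burkholder--Davis--Gundy inequality with \textbf{(A2)}, we obtain
\eqref{eq:pressest}. Since \eqref{eq:press} determines $\nabla\pi$, this is the only pressure with zero spatial mean. This
proves Theorem~\ref{th:mart}.\qed

\section{Existence of probabilistically-strong solutions when $d=2$}\label{sec:proof2}

In this section $d=2$ and $Y=\Vd$.

\begin{prop}\label{prop:uniq}
Two solutions on the same stochastic basis with the same initial value coincide.
\end{prop}

\begin{proof}
Let $(\bu_i,\varphi_i)$, $i=1,2$, be the solutions. Put $\bu:=\bu_1-\bu_2$, $\varphi:=\varphi_1-\varphi_2$,
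$\bz:=\bA^{-1}\bu$, and
\[
y:=\|\nabla\bz\|^2+\|\varphi\|^2,\qquad D:=\|\bu\|^2+\|\nabla\varphi\|^2,\qquad
a:=\sum_{i=1,2}\big(\|\bu_i\|_{L^4}+\|\nabla\varphi_i\|_{L^4}\big).
\]
Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|\|f\|_{H^1}$ shows that $a^4\in L^1(0,T)$ almost surely. Combined with the
Stokes estimate $\|\bz\|_{H^2}\le C\|\bu\|$, it also gives $\|\nabla\bz\|_{L^4}+\|\varphi\|_{L^4}\le Cy^{1/4}(y+D)^{1/4}$.

For $r<1$, let $\varphi_i^r$ be the truncation of $\varphi_i$ to $[-r,r]$. The field
$\mathbf 1_{\{|\varphi_i|<r\}}F'(\varphi_i)\nabla\varphi_i=\nabla F(\varphi_i^r)$ is orthogonal to $\bz$. Letting $r\to1$ by
dominated convergence, we get $\int_\OO F'(\varphi_i)\nabla\varphi_i\cdot\bz=0$ for a.e.\ $t$. An integration by parts then
gives $\int_\OO\mu_i\nabla\varphi_i\cdot\bz=(\nabla\varphi_i\otimes\nabla\varphi_i,\nabla\bz)$.

The pair $(\bu,\varphi)$ is an It\^o process in the Hilbert space $\Vd\times H$, with drift integrable in time, and $y$ is its
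squared norm. By It\^o's formula, $F''\ge-c_F$, $(\bu_2\cdot\nabla\varphi,\varphi)=0$, and the Lipschitz continuity of $G_1$ and
$G_2$,
\[
\dd y+2D\,\dd t\le(Cy+2B)\,\dd t+\dd N,
\]
where $N$ is a continuous local martingale and
\[
B:=\big(\bu_1\otimes\bu_1-\bu_2\otimes\bu_2+\nabla\varphi_1\otimes\nabla\varphi_1-\nabla\varphi_2\otimes\nabla\varphi_2,\nabla\bz\big)
-(\bu\cdot\nabla\varphi_1,\varphi).
\]
The H\"older and Young inequalities yield
\[
|B|\le CaD^{1/2}\big(\|\nabla\bz\|_{L^4}+\|\varphi\|_{L^4}\big)\le Ca\,y^{1/4}(y+D)^{3/4}\le D+C(1+a^4)y .
\]
Thus $\dd y\le y\,\dd\kappa+\dd N$ with $\kappa(t):=C\int_0^t(1+a^4)\,\dd s$. Since $y(0)=0$, we obtain
$0\le e^{-\kappa(t)}y(t)\le\int_0^te^{-\kappa}\,\dd N$. A nonnegative local martingale starting from zero vanishes identically,
so $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Take two subsequences of $(X_n)$. By Lemma~\ref{lem:tight}, the laws of $(X_{n_k},X_{m_k},w)$ have a weak limit point on $\X^3$.
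As in Subsection~\ref{ssec:limit}, this measure and the coordinate process $(\widehat X^1,\widehat X^2,\widehat w)$ define a
stochastic basis. By Proposition~\ref{prop:limit}, both $\widehat X^1$ and $\widehat X^2$ are solutions on it. Their initial values
agree, because $X_{n_k}(0)$ and $X_{m_k}(0)$ have the same almost sure limit. Hence $\widehat X^1=\widehat X^2$ by
Proposition~\ref{prop:uniq}.

By (GK), $X_n$ converges in probability on the original space. Its limit is adapted, and its initial value is the family of Fourier
coefficients of $(\bu_0,\varphi_0)$. Proposition~\ref{prop:limit}, applied on the original basis, shows that the limit is a
probabilistically-strong solution. It is unique by Proposition~\ref{prop:uniq}. Subsections~\ref{ssec:energy} and
\ref{ssec:pressure} supply the energy inequality and the pressure.
\end{proof}

\end{document}
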